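\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\convd}{\xrightarrow{\ \mathcal D\ }}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title{Uniformly valid and efficient tests for relevant changes\\ in the spatiotemporal mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

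\begin{abstract}
Suppose that the mean function of a spatiotemporal time series jumps by $\delta$ at an unknown time. The available pivotal tests for $H_0:\|\delta\|^2\le\Delta$ are calibrated by a linearization, which requires the jump to dominate the noise. We construct a test whose asymptotic level holds uniformly in $\delta$ and $\Delta\ge0$, for a number of locations that may grow almost exponentially. It attains the minimax separation rate. Where the linearization is valid, it also attains the power envelope of the Gaussian model with known change point and covariance, and has strictly larger local power than the self-normalized test. The same statistics give uniformly valid confidence intervals for $\|\delta\|^2$. Only $p>2$ moments are needed. The calibration rests on the Gaussian isoperimetric inequality.
\end{abstract}

\noindent Keywords: spatiotemporal process, functional data, change point, relevant hypotheses, uniform inference, Gaussian isoperimetry

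\noindent AMS Subject classification: 62M10, 62R10, 62G10

\section{Introduction}\label{sec1}

A network of weather or pollution stations delivers one curve per station and per day or year. Such data form a sequence $X_1,\dots,X_n$ of functions on $S\times[0,1]$, where $S$ is the set of stations. \citet{gromenko} test whether the mean of this sequence is constant. Since long records are hardly ever exactly constant, \citet{DQ}, following \citet{DKV}, ask instead whether the jump $\delta$ of the mean exceeds a threshold:
\begin{equation}\label{hyp}
H_0:\|\delta\|^2\le\Delta\qquad\text{versus}\qquad H_1:\|\delta\|^2>\Delta .
\end{equation}
Their main result (Theorem 3.2) says that the rejection probability of a self-normalized test tends to $0$, $\alpha$ or $1$ according as $\|\delta\|^2$ is below, at or above $\Delta$. The set $S$, the jump and the threshold $\Delta>0$ are fixed, and the boundary case requires a positive asymptotic variance.

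This approach has since been extended to discretely observed curves \citep{CH} and to the supremum norm \citep{Bastian}. Closest to our problem is \citet{QD}, where the dimension grows and a $U$-statistic removes the bias. There $\delta\ne0$, and the limit theory is still governed by the linear term in the expansion of the estimator. This term does not dominate if the jump is small, if it points in a direction of little noise, or if there are very many locations. Moreover, the random denominator of a self-normalized test costs power even in the limit. In a different direction, \citet{BF} determine the minimax separation rate for \eqref{hyp} in the two-sample problem. Their test covers all regimes, but it needs independent Gaussian or bounded data and a known split, and its critical values come from concentration bounds with large constants.

In this paper we construct one test, for dependent data and an unknown change point, with the following three properties.
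\begin{enumerate}
\item[(1)] Its asymptotic size is at most $\alpha$ uniformly in $\delta$ and $\Delta\ge0$, also when the number of locations grows quickly.
\item[(2)] It attains the minimax separation rate, without logarithmic loss.
\item[(3)] In the regular regime its level is exactly $\alpha$ in the limit, and its local power is that of the best test in the Gaussian model with known change point and covariance.
\end{enumerate}
To our knowledge, neither (1) nor (3) was available for relevant change points. Under the assumptions of \citet{DQ} the test satisfies the conclusion of their theorem and has strictly larger local power.

The limit law of the statistic may be normal, a noncentral Gaussian chaos, or a sum of the two, and we do not try to estimate it. The squared norm is convex, and Gaussian isoperimetry shows that after studentization the upper tail of \emph{every} possible limit lies below the standard normal tail. So the normal quantile is always valid, and it is exact in the regular case.

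Many ingredients are known. We use a $U$-statistic as in \citet{CQ}, the variance estimator of \citet{Sen}, and nearly independent groups as in \citet{IM}. Dependence is handled as in \citet{Wu} and \citet{LL}. The replacement method for quadratic forms is due to \citet{Rotar}; see \citet{Huang} for $U$-statistics in high dimension. The Gaussian tools are those of \citet{Borell}, \citet{ST}, \citet{Ehrhard} and \citet{Kwapien}. Related deviation bounds for convex functions appear in \citet{BNT} and \citet{PV}. A data-driven choice between a conservative and a Gaussian test is used, for exchangeable arrays, by \citet{LeMinh}.

Section \ref{sec2} states the model and the assumptions. Section \ref{sec3} contains the test and the main results, and Section \ref{sec4} the matching lower bounds. The proofs are in the appendix.

\section{Relevant changes in a sequence of models}\label{sec2}

Let $\HH$ be a real separable Hilbert space, for example $L^2(S\times[0,1])$. We observe
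\[
X_t=\begin{cases}\mu+\eta^{(1)}_t,&1\le t\le k_0,\\ \mu+\delta+\eta_t^{(2)},&k_0<t\le n,\end{cases}
\qquad \vartheta_0:=k_0/n\in[\varepsilon,1-\varepsilon],
\]
where $\varepsilon\in(0,1/2)$ is known. The errors $\eta_t^{(\ell)}=f_\ell(\xi_t,\xi_{t-1},\dots)$ are centered, square integrable functions of an i.i.d.\ sequence $(\xi_t)_{t\in\mathbb Z}$. For a real or $\HH$-valued random variable we write $\|Y\|_p=(\E\|Y\|^p)^{1/p}$. The Hilbert--Schmidt and operator norms are $\|\cdot\|_\HS$ and $\|\cdot\|_\op$, and $z_\gamma=\Phi^{-1}(\gamma)$ is the standard normal quantile.

With an independent copy $\xi_0'$ of $\xi_0$, put
\[
e_i^{(\ell)}=\eta_i^{(\ell)}-f_\ell(\xi_i,\dots,\xi_1,\xi_0',\xi_{-1},\dots)\quad(i\ge0),\qquad B_g=\sum_{i\ge g}\max_{\ell}\|e_i^{(\ell)}\|_2 .
\]
We assume $B_0<\infty$, so that the long-run covariance operators $\Gamma_\ell=\sum_{t\in\mathbb Z}\Cov(\eta_0^{(\ell)},\eta_t^{(\ell)})$ exist. Define
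\begin{equation}\label{scale}
\Gamma=\frac{\Gamma_1}{\vartheta_0}+\frac{\Gamma_2}{1-\vartheta_0},\qquad \tau^2=4\ip{\delta,\Gamma\delta},\qquad r_n=\frac{\tau}{\sqrt n}+\frac{\|\Gamma\|_\HS}{n}.
\end{equation}
Here $\tau^2$ is the asymptotic variance in \citet{DQ}, and $r_n$ will be the order of the estimation error.

The test uses integers $J,K,g\to\infty$ with $JKg=o(n)$, for instance $J=K=\lceil\log n\rceil$ and $g=\lfloor n/\log^3n\rfloor$. All of $\HH,f_\ell,\mu,\delta,k_0$ and $\Delta$ may depend on $n$.

\begin{ass}\label{ass}
We have $\Gamma\neq0$. There are $p\in(2,3]$ and a summable sequence $(\theta_i)_{i\geq 0}$, neither depending on $n$, such that for all $i,i'\ge0$ and $\ell,\ell'\in\{1,2\}$:
\begin{enumerate}
\item[(A1)] $\|\ip{e_i^{(\ell)},\delta}\|_p\le\theta_i\sqrt n\,r_n$;
\item[(A2)] $\|\ip{e_i^{(\ell)},\check e_{i'}^{(\ell')}}\|_p\le\theta_i\theta_{i'}\,nr_n$, where $\check e$ is an independent copy of $e$;
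\item[(A3)] $B_0B_g=o(nr_n)$.
\end{enumerate}
\end{ass}

Our results hold along every sequence of such models. They are therefore uniform over any class of models with common $\varepsilon$, $p$, $(\theta_i)$ and a common rate in (A3). We write $\Theta_g=\sum_{i\ge g}\theta_i$.

\begin{rem}\label{remass} Assumption \ref{ass} covers the following two settings.

(a) \emph{Fixed models.} Let $\HH,f_\ell,\delta$ be fixed, let $\tau>0$, and suppose that
\begin{equation}\label{fixed}
\sum_{i\geq 0}\max_\ell\|e_i^{(\ell)}\|_p<\infty .
\end{equation}
By the Cauchy--Schwarz inequality the assumption holds with $\theta_i=C\max_\ell\|e_i^{(\ell)}\|_p$. Assumption 2.1 of \citet{DQ} implies \eqref{fixed} with $p=2+\psi$. Indeed, it makes the $L^p$-errors $\nu_i$ of their $i$-dependent approximations summable, and $\|e_i^{(\ell)}\|_p\le2\nu_i$ for $i\geq1$.

(b) \emph{A condition on the noise alone.} Suppose that $\Gamma\ne0$ and
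\begin{equation}\label{noise}
\|\ip{e_i^{(\ell)},u}\|_p\le\theta_i\ip{u,\Gamma u}^{1/2}\ \text{ for all }u\in\HH,\qquad \Theta_g\,\frac{\tr\Gamma}{\|\Gamma\|_\HS}\to0 .
\end{equation}
Then the assumption holds for \emph{every} $\delta$, including $\delta=0$. Condition (A1) is immediate, and (A3) follows from $\|e_i^{(\ell)}\|_2^2\le\theta_i^2\tr\Gamma$. For (A2), condition on $\check e$ and use Minkowski's inequality with the eigenpairs $(\gamma_\nu,v_\nu)$ of $\Gamma$:
\[
\|\ip{e_i,\check e_{i'}}\|_p^2\le\theta_i^2\|\Gamma^{1/2}e_{i'}\|_p^2\le\theta_i^2\sum_\nu\gamma_\nu\|\ip{e_{i'},v_\nu}\|_p^2\le\theta_i^2\theta_{i'}^2\|\Gamma\|_\HS^2 .
\]
If only finitely many $\theta_i$ are nonzero, \eqref{noise} does not restrict the dimension at all. In the spatiotemporal model, suppose that the diagonal block of $\Gamma$ at each location has trace at most $C$ times its Hilbert--Schmidt norm. Then $\tr\Gamma\le C|S|^{1/2}\|\Gamma\|_\HS$. For geometrically decreasing $\theta_i$ the second part of \eqref{noise} thus allows $\log|S|=o(g)$.
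\end{rem}

\section{A uniformly valid fully functional test}\label{sec3}

Let $m=\lfloor n/(JK)\rfloor$. Cut $\{1,\dots,JKm\}$ into $J$ consecutive \emph{cells} of length $Km$, and each cell into $K$ consecutive \emph{blocks} of length $m$. Let $Y_{jk}$ be the average of the last $m-g$ observations in block $k$ of cell $j$. Put $a_0=\lfloor\varepsilon J/2\rfloor$. A \emph{window} is a pair of integers $(a,b)$ with $a_0\le a\le b\le J-a_0$. It defines $K$ contrasts
\[
W_k=\frac1{J-b}\sum_{j>b}Y_{jk}-\frac1a\sum_{j\le a}Y_{jk},\qquad k=1,\dots,K .
\]
If the change lies inside the window, these are nearly independent unbiased estimators of $\delta$. With $H_k=(K-1)^{-1}\sum_{l\ne k}\ip{W_k,W_l}$, $K'=\lfloor K/2\rfloor$ and $D_i=W_{2i}-W_{2i-1}$, we define $U$ and $V,R\ge0$ by
\begin{equation}\label{UVR}
U=\frac1K\sum_{k=1}^KH_k,\qquad V^2=\frac4{K^2}\sum_{k=1}^K(H_k-U)^2,\qquad R^2=\frac{\sum_{1\le i\ne i'\le K'}\ip{D_i,D_{i'}}^2}{4K^2K'(K'-1)} .
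\end{equation}
We write $U(a,b)$ and so on to display the window. The statistic $U$ estimates $\|\delta\|^2$ and $V$ is its standard error. The statistic $R$ is needed only for upper confidence bounds.

A weak change cannot be located, while efficiency for a strong change requires almost all the data. We therefore use two windows. Let $\hat\jmath$ be the smallest maximizer of $U(j,j)$ over $a_0<j<J-a_0$, and put
\[
(U_0,V_0,R_0)=(U,V,R)(a_0,J-a_0),\qquad (U_1,V_1,R_1)=(U,V,R)(\hat\jmath-1,\hat\jmath+1).
\]
The level is shared between them according to the strength of the signal. Let $T=U_0/V_0$, with $T=0$ if $V_0=0$, and
\[
w_1=\min\Big\{1,\Big(\frac{\log(T\vee1)}{\log J}-3\Big)_+\Big\},\qquad w_0=1-w_1,\qquad q_i=z_{1-\alpha w_i}.
\]
Our confidence bounds for $\|\delta\|^2$ are
\[
L_n^-=\max_{i:\,w_i>0}\{U_i-q_iV_i\},\qquad L_n^+=\min_{i:\,w_i>0}\{U_i+q_iV_i+(2+q_i^2)R_i\}.
\]
We call a sequence of models \emph{regular} if
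\begin{equation}\label{regular}
\|\Gamma\|_\HS=o(\sqrt n\,\tau)\qquad\text{and}\qquad\|\delta\|^2\ge J^4r_n\ \text{ for large } n.
\end{equation}
The first condition says that the linear term dominates. It implies $\|\delta\|^2/r_n\to\infty$, because $\tau^2\le4\|\Gamma\|_\HS\|\delta\|^2$. The second only asks for a rate, and $J$ may grow arbitrarily slowly.

\begin{thm}\label{thm1}{\it Let Assumption \ref{ass} hold and let $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(i)] $\limsup_n\p(L_n^->\|\delta\|^2)\le\alpha$ and $\limsup_n\p(L_n^+<\|\delta\|^2)\le\alpha$.
\item[(ii)] $L_n^\pm=\|\delta\|^2+O_\p(r_n)$.
\item[(iii)] Under \eqref{regular}, $\sqrt n\,(L_n^\pm-\|\delta\|^2)/\tau\convd\mathcal N(\pm z_{1-\alpha},1)$.
\end{enumerate}}
\end{thm}

We reject the null hypothesis in \eqref{hyp} if
\begin{equation}\label{test}
L_n^->\Delta .
\end{equation}
The three parts of the next theorem follow directly from those of Theorem \ref{thm1}.

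\begin{thm}\label{thm2}{\it Let Assumption \ref{ass} hold, let $\alpha\in(0,1/2)$, and let $\Delta=\Delta_n\ge0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\|\delta\|^2\le\Delta$ for all $n$, then $\limsup_n\p(L_n^->\Delta)\le\alpha$.
\item[(ii)] If $(\|\delta\|^2-\Delta)/r_n$ tends to $-\infty$ or to $+\infty$, then $\p(L_n^->\Delta)$ tends to $0$ or to $1$, respectively.
\item[(iii)] If \eqref{regular} holds and $\sqrt n(\|\delta\|^2-\Delta)/\tau\to h\in\mathbb R$, then $\p(L_n^->\Delta)\to\Phi(h-z_{1-\alpha})$.
\end{enumerate}}
\end{thm}

In the setting of \citet{DQ} we obtain the following.

\begin{cor}\label{cor}{\it Let $\HH,f_\ell,\delta$ be fixed, let $k_0/n$ converge, and assume \eqref{fixed}, $J^4=o(\sqrt n)$ and $\alpha\in(0,1/2)$. For fixed $\Delta>0$,
\[
\lim_{n\to\infty}\p(L_n^->\Delta)=\begin{cases}0,&\|\delta\|^2<\Delta,\\ \alpha,&\|\delta\|^2=\Delta\text{ and }\tau>0,\\ 1,&\|\delta\|^2>\Delta.\end{cases}
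\]
If, in addition, Assumption 2.1 of \citet{DQ} holds and $\tau>0$, then for every $h>0$ and $\Delta=\|\delta\|^2-h\tau/\sqrt n$ the limiting power $\Phi(h-z_{1-\alpha})$ of \eqref{test} is strictly larger than that of their test.}
\end{cor}

\begin{rem}\label{rem1}
(1) With $\alpha/2$ in place of $\alpha$, the interval $[L_n^-,L_n^+]$ has asymptotic coverage at least $1-\alpha$ uniformly, and length $O_\p(r_n)$. Rejecting when $L_n^+<\Delta$ gives a uniformly valid equivalence test for $H_0:\|\delta\|^2\ge\Delta$.

(2) The self-normalized test of \citet{DQ} does not satisfy Theorem \ref{thm2}, even if it is given the true change point. Take independent Gaussian errors such that $\Gamma$ is a projection of rank $\lceil n^{3/4}\rceil$, and let $\|\delta\|$ be bounded. Then $r_n=O(n^{-1/2})$. Computing the mean and variance of their sequential estimator gives $\|D_n(\lambda)\|^2=\lambda^2\|\delta\|^2+\lambda n^{-1/4}+O_\p(n^{-1/2})$. For a finitely supported weight measure $\nu$, their test therefore rejects if
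\[
\|\delta\|^2-\Delta>n^{-1/4}\big(qc_\nu-1+o_\p(1)\big),\qquad c_\nu^2=\int\lambda^2(1-\lambda)^2\,d\nu(\lambda),
\]
where $q$ is their quantile. If $qc_\nu<1$, its size tends to one. If $qc_\nu>1$, it has no power against separations $o(n^{-1/4})$. The test \eqref{test} keeps its level and detects every separation of larger order than $n^{-1/2}$.

(3) There is a price. The test needs the blocking parameters $J,K,g$, which self-normalization avoids. Outside the regular regime it can be conservative. The results are asymptotic, and we do not study finite sample behaviour.
\end{rem}

\section{Optimality of the test}\label{sec4}

Define
\[
r_n^*=\sqrt{\Delta\|\Gamma\|_\op/n}+\|\Gamma\|_\HS/n .
\]
If $d=\|\delta\|^2-\Delta>0$, then $r_n\le2r_n^*+2\sqrt{d\,r_n^*}$. By Theorem \ref{thm2}(ii), the test \eqref{test} is therefore consistent whenever $d/r_n^*\to\infty$.

The next result shows that neither this rate nor the power in Theorem \ref{thm2}(iii) can be improved. It concerns independent Gaussian errors, which satisfy \eqref{noise} in any dimension. Part (a) is a version of the lower bound of \citet{BF}; we include the short proof.

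\begin{thm}\label{thm3}{\it Let the errors be independent and Gaussian, with $\Gamma\ne0$. Let $\phi_n$ be any test, possibly using $k_0,\Gamma_1,\Gamma_2$, whose rejection probability is at most $\alpha_n$ for all $(\mu,\delta)$ with $\|\delta\|^2\le\Delta$.
\begin{enumerate}
\item[(a)] For every $c\in(0,1]$ there is $(\mu,\delta)$ with $\|\delta\|^2-\Delta\ge c\,r_n^*/2$ at which the power of $\phi_n$ is at most $\alpha_n+\frac12(e^{2c}-1)^{1/2}$.
\item[(b)] If $\limsup\alpha_n\le\alpha$, $\|\Gamma\|_\HS=o(\sqrt n\tau)$ and $\sqrt n(\|\delta\|^2-\Delta)/\tau\to h>0$, then the power of $\phi_n$ at $(\mu,\delta)$ is at most $\Phi(h-z_{1-\alpha})+o(1)$.
\end{enumerate}}
\end{thm}

\begin{thebibliography}{}\small
\bibitem[Bastian(2026)]{Bastian} Bastian, P. (2026). Selfnormalization for relevant inference with supremum-type statistics. arXiv:2607.27818.
\bibitem[Blanchard and Fermanian(2021)]{BF} Blanchard, G. and Fermanian, J.-B. (2021). Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure. arXiv:2109.01730.
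\bibitem[Bobkov et~al.(2017)]{BNT} Bobkov, S., Nayar, P. and Tetali, P. (2017). Concentration properties of restricted measures with applications to non-Lipschitz functions. In {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169. Springer.
\bibitem[Borell(1975)]{Borell} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. {\em Invent. Math.}, 30:207--216.
\bibitem[Cai and Hu(2025)]{CH} Cai, L. and Hu, Q. (2025). Unified theory of testing relevant hypotheses in functional time series. arXiv:2508.18624.
\bibitem[Chen and Qin(2010)]{CQ} Chen, S.~X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. {\em Ann. Statist.}, 38:808--835.
\bibitem[Dette et~al.(2020)]{DKV} Dette, H., Kokot, K. and Volgushev, S. (2020). Testing relevant hypotheses in functional time series via self-normalization. {\em J. R. Stat. Soc. B}, 82:629--660.
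\bibitem[Dette and Quanz(2022)]{DQ} Dette, H. and Quanz, P. (2022). Detecting relevant changes in the spatiotemporal mean function. arXiv:2203.04716.
\bibitem[Ehrhard(1983)]{Ehrhard} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. {\em Math. Scand.}, 53:281--301.
\bibitem[Gromenko et~al.(2017)]{gromenko} Gromenko, O., Kokoszka, P. and Reimherr, M. (2017). Detection of change in the spatiotemporal mean function. {\em J. R. Stat. Soc. B}, 79:29--50.
\bibitem[Huang et~al.(2023)]{Huang} Huang, K.~H., Liu, X., Duncan, A. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. In {\em Proc. 36th Conference on Learning Theory}.
\bibitem[Ibragimov and M\"uller(2010)]{IM} Ibragimov, R. and M\"uller, U.~K. (2010). $t$-statistic based correlation and heterogeneity robust inference. {\em J. Bus. Econom. Statist.}, 28:453--468.
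\bibitem[Kwapie\'n(1994)]{Kwapien} Kwapie\'n, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. In {\em Probability in Banach Spaces 9}, 271--272. Birkh\"auser.
\bibitem[Le~Minh(2026)]{LeMinh} Le Minh, T. (2026). Uniform inference for $U$-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.
\bibitem[Liu and Lin(2009)]{LL} Liu, W. and Lin, Z. (2009). Strong approximation for a class of stationary processes. {\em Stochastic Process. Appl.}, 119:249--280.
\bibitem[Paouris and Valettas(2018)]{PV} Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. {\em Ann. Probab.}, 46:1441--1454.
\bibitem[Quanz and Dette(2025)]{QD} Quanz, P. and Dette, H. (2025). Practically significant change points in high dimension -- measuring signal strength pro active component. arXiv:2508.21520.
\bibitem[Rotar'(1979)]{Rotar} Rotar', V.~I. (1979). Limit theorems for polylinear forms. {\em J. Multivariate Anal.}, 9:511--530.
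\bibitem[Sen(1960)]{Sen} Sen, P.~K. (1960). On some convergence properties of U-statistics. {\em Calcutta Statist. Assoc. Bull.}, 10:1--18.
\bibitem[Sudakov and Tsirelson(1978)]{ST} Sudakov, V.~N. and Tsirelson, B.~S. (1978). Extremal properties of half-spaces for spherically invariant measures. {\em J. Soviet Math.}, 9:9--18.
\bibitem[Wu(2005)]{Wu} Wu, W.~B. (2005). Nonlinear system theory: another look at dependence. {\em Proc. Natl. Acad. Sci. USA}, 102:14150--14154.
\end{thebibliography}

\appendix
\section{Appendix: proofs}

Throughout, $C$ is a constant that does not depend on $n$, and $n$ is large. The Euclidean norm is denoted by $|\cdot|$. For $x_1,\dots,x_K$ we write $\bar x$ for their average and $\bar x_{-k}$ for the average without $x_k$. Burkholder's and Minkowski's inequalities give, for real martingale differences $y_t$,
\begin{equation}\label{burk}
\Big\|\sum_ty_t\Big\|_p^2\le C\sum_t\|y_t\|_p^2 .
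\end{equation}

\subsection{Preliminary results for Gaussian and independent data}

Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. We use two classical facts.
\begin{itemize}
\item \emph{Isoperimetry} \citep{Borell,ST}. If $A$ is closed and $\gamma_d(A)\ge1/2$, then $\gamma_d\{x:\operatorname{dist}(x,A)>z\}\le1-\Phi(z)$ for all $z\ge0$.
\item \emph{Ehrhard's inequality} \citep{Ehrhard}. For convex sets $A,A'$ and $\lambda\in(0,1)$,
\[
\Phi^{-1}(\gamma_d(\lambda A+(1-\lambda)A'))\ge\lambda\Phi^{-1}(\gamma_d(A))+(1-\lambda)\Phi^{-1}(\gamma_d(A')).
\]
\end{itemize}

\begin{lem}\label{lemG}{\it Let $Y\sim\mathcal N(\delta,\Sigma)$ in $\HH$ with $\Sigma\ne0$, and put $v^2=\ip{\delta,\Sigma\delta}+\|\Sigma\|_\HS^2$. For all $z,t>0$,
\begin{align}
\p\big(\|Y\|^2-\E\|Y\|^2>2z\|\Sigma^{1/2}Y\|\big)&\le1-\Phi(z),\label{G1}\\
\p\big(\E\|Y\|^2-\|Y\|^2>2z\|\Sigma^{1/2}Y\|+(2+z^2)\|\Sigma\|_\HS\big)&\le1-\Phi(z),\label{G2}\\
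\p\big(\|\Sigma^{1/2}Y\|^2\le tv^2\big)&\le2\sqrt t.\label{G3}
\end{align}}
\end{lem}

\begin{proof}
The events in \eqref{G1} and \eqref{G2} are defined by strict inequalities. By projection on finitely many eigenvectors of $\Sigma$ and Fatou's lemma, it suffices to prove these two bounds for $\HH=\mathbb R^d$. Write $Y=\delta+\Sigma^{1/2}N$ with $N\sim\gamma_d$, and let $f(x)=\|\delta+\Sigma^{1/2}x\|^2$. Then $f$ is convex with Hessian $2\Sigma$, and $|\nabla f(N)|=2\|\Sigma^{1/2}Y\|$. We abbreviate $\E f=\E f(N)$.

The distribution function $F$ of $f(N)$ is continuous, and strictly increasing on $[\min f,\infty)$. By Ehrhard's inequality $\Phi^{-1}\circ F$ is concave on $(\min f,\infty)$. Its inverse $\varphi$ is therefore convex and increasing. For $\zeta\sim\mathcal N(0,1)$, the variable $\varphi(\zeta)$ has the law of $f(N)$, and $\varphi(0)$ is the median. We claim that
\begin{equation}\label{median}
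0\le\E f-\varphi(0)\le2\|\Sigma\|_\HS .
\end{equation}
The first inequality is Jensen's; this is the argument of \citet{Kwapien}.

For the second, note that $f(N)-\E f$ is at $L^2$-distance $\sqrt2\|\Sigma\|_\HS$ from $2\ip{\Sigma^{1/2}\delta,N}$. The monotone coupling minimizes the $L^2$-distance between two laws on $\mathbb R$, so
\[
\big\|\varphi(\zeta)-\E f-2\|\Sigma^{1/2}\delta\|\zeta\big\|_2\le\sqrt2\|\Sigma\|_\HS .
\]
Let $\kappa(x)=\frac12(\varphi(x)+\varphi(-x))-\varphi(0)$ and $\chi=|\zeta|$. Then $\E\kappa(\chi)=\E f-\varphi(0)$. Taking the even part in the last display gives $\operatorname{sd}\kappa(\chi)\le\sqrt2\|\Sigma\|_\HS$. Since $\kappa$ is convex and $\kappa(0)=0$, the ratio $\kappa(x)/x$ is nondecreasing on $(0,\infty)$. Chebyshev's association inequality under the size-biased law of $\chi$ yields $\E[\kappa(\chi)\chi]\,\E\chi\ge\E\kappa(\chi)\,\E\chi^2$. Equivalently, $\Cov(\kappa(\chi),\chi)\ge\E\kappa(\chi)\operatorname{Var}\chi/\E\chi$. By Cauchy--Schwarz,
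\[
\E\kappa(\chi)\le\frac{\E\chi}{\operatorname{sd}\chi}\operatorname{sd}\kappa(\chi)\le\Big(\frac{2}{\pi/2-1}\Big)^{1/2}\|\Sigma\|_\HS\le2\|\Sigma\|_\HS ,
\]
which proves \eqref{median}.

For $|y-x|\le z$ we have
\[
f(x)-z|\nabla f(x)|\le f(y)\le f(x)+z|\nabla f(x)|+z^2\|\Sigma\|_\HS .
\]
Together with \eqref{median}, this shows that on the event in \eqref{G1} the point $N$ is at distance more than $z$ from $\{f\le\varphi(0)\}$. On the event in \eqref{G2} it is at distance more than $z$ from $\{f\ge\varphi(0)\}$. Both sets have measure $1/2$, so isoperimetry gives \eqref{G1} and \eqref{G2}.

For \eqref{G3}, let $s_\nu$ be the eigenvalues of $\Sigma$ and $\delta_\nu$ the corresponding coordinates of $\delta$. Put $x_\nu=s_\nu^2/v^2$, $y_\nu=s_\nu\delta_\nu^2/v^2$ and $x=\sum x_\nu$, so that $\sum y_\nu=1-x$. For $\lambda>0$, using $e^{-u}\le(1+2u)^{-1/2}$ for $u\geq0$,
\[
\E e^{-\lambda\|\Sigma^{1/2}Y\|^2/v^2}=\prod_\nu\frac{e^{-\lambda y_\nu/(1+2\lambda x_\nu)}}{\sqrt{1+2\lambda x_\nu}}\le\frac{e^{-\lambda(1-x)/(1+2\lambda x)}}{\sqrt{1+2\lambda x}}\le\frac1{\sqrt{1+2\lambda}} .
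\]
Markov's inequality with $\lambda=1/t$ gives the bound $e\sqrt{t/2}\le2\sqrt t$.
\end{proof}

\begin{prop}\label{propiid}{\it For each $n$ let $Z_1,\dots,Z_K$ be i.i.d., centered and square integrable in $\HH$, with covariance operator $K\Sigma\neq0$. Let $v$ be as in Lemma \ref{lemG}, and assume
\begin{equation}\label{momiid}
\|\ip{Z_1,\delta}\|_p\le C\sqrt Kv,\qquad\|\ip{Z_1,Z_2}\|_p\le CKv .
\end{equation}
Compute \eqref{UVR} from $W_k=\delta+Z_k$. Then $R=\|\Sigma\|_\HS+o_\p(v)$, and every subsequence has a further subsequence along which
\[
v^{-1}\big(U-\|\delta\|^2,\,V,\,R\big)\convd(\mathbb U,\mathbb V,\varrho).
\]
Here $\varrho=\lim\|\Sigma\|_\HS/v$, $\mathbb V>0$ almost surely, and for all $z>0$,
\begin{equation}\label{tails}
\p(\mathbb U\ge z\mathbb V)\le1-\Phi(z),\qquad\p\big(-\mathbb U\ge z\mathbb V+(2+z^2)\varrho\big)\le1-\Phi(z).
\end{equation}
If $\varrho=0$, then $\mathbb U\sim\mathcal N(0,4)$ and $\mathbb V=2$.}
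\end{prop}

\begin{proof}
Since $K\|\Sigma^{1/2}Z_1\|^2=\E[\ip{Z_1,Z_2}^2\mid Z_1]$, Jensen's inequality gives
\begin{equation}\label{mom3}
\|\Sigma^{1/2}Z_1\|_p\le C\sqrt Kv .
\end{equation}
We use the $L^1$ law of large numbers for rows of i.i.d.\ variables that are bounded in $L^{p/2}$. It extends to $U$-statistics, which are averages of i.i.d.\ averages by Hoeffding's representation. As $\E\ip{D_1,D_2}^2=4K^2\|\Sigma\|_\HS^2$, it gives $R^2=\|\Sigma\|_\HS^2+o_\p(v^2)$ and hence the claim on $R$.

\emph{Step 1: expansion of $V$.} We have $\E U=\|\delta\|^2$ and $\operatorname{Var}U=4\ip{\delta,\Sigma\delta}+\frac{2K}{K-1}\|\Sigma\|^2_\HS$. Write
\[
H_k-U=\sqrt Kv\,x_k+y_k,\qquad x_k=\frac{\ip{Z_k,\delta+\bar Z_{-k}}}{\sqrt Kv},\qquad y_k=\ip{\delta,\bar Z_{-k}}-(U-\|\delta\|^2).
\]
Then $\|y_k\|_2\le Cv$, and $\|x_k\|_p\le C$ by \eqref{burk} and \eqref{momiid}. Consequently $V^2/(4v^2)=K^{-1}\sum_kx_k^2+o_\p(1)$.

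Let $\E_k$ denote integration over $Z_k$ alone. For $M>0$ put $\chi_k=(x_k^2\wedge M)-\E_k(x_k^2\wedge M)$. For $l\ne k$ let $\chi_k^{l}$ be the same quantity with $Z_l$ replaced by $0$. This replacement changes $x_k$ by at most $CK^{-1/2}$ in $L^2$. As $x\mapsto x^2\wedge M$ is $2\sqrt M$-Lipschitz, $\|\chi_k-\chi_k^l\|_1\le C\sqrt{M/K}$. Moreover $\E[\chi_k^l\chi_l]=0$, because $\E_l\chi_l=0$. Hence $|\E\chi_k\chi_l|\le CM^{3/2}K^{-1/2}$, and $K^{-1}\sum\chi_k\to0$ in $L^2$. The truncation error is at most $CM^{1-p/2}$ in $L^1$. Letting $M\to\infty$, we may replace $x_k^2$ by $\E_kx_k^2$ in the average:
\[
\frac{V^2}4=\frac1K\sum_k\|\Sigma^{1/2}(\delta+\bar Z_{-k})\|^2+o_\p(v^2)=\|\Sigma^{1/2}(\delta+\bar Z)\|^2+o_\p(v^2).
\]
The last step uses $\bar Z_{-k}=\bar Z+(\bar Z-Z_k)/(K-1)$. The difference of the two main terms is nonnegative with mean $\|\Sigma\|_\HS^2/(K-1)$.

\emph{Step 2: reduction to multilinear forms.} For $A\in\{I,\Sigma\}$ and $\zeta\in\HH^K$ let
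\[
Q_A(\zeta)=\frac2K\sum_k\ip{\zeta_k,A\delta}+\frac1{K^2}\sum_{k\ne l}\ip{\zeta_k,A\zeta_l}.
\]
By \eqref{mom3} and the law of large numbers, $K^{-2}\sum\|\Sigma^{1/2}Z_k\|^2=\|\Sigma\|_\HS^2+o_\p(v^2)$. Thus
\[
U-\|\delta\|^2=Q_I(Z)+o_\p(v),\qquad V^2/4=v^2+Q_\Sigma(Z)+o_\p(v^2).
\]
Let $G_1,\dots,G_K$ be i.i.d.\ $\mathcal N(0,K\Sigma)$ and independent of the $Z_k$. Put $Y=\delta+\bar G\sim\mathcal N(\delta,\Sigma)$. The $G_k$ satisfy \eqref{momiid} and \eqref{mom3}, and $K^{-2}\sum\|G_k\|^2$ has mean $\tr\Sigma$ and variance $2\|\Sigma\|_\HS^2/K$. Therefore
\[
\|Y\|^2-\E\|Y\|^2=Q_I(G)+o_\p(v),\qquad\|\Sigma^{1/2}Y\|^2=v^2+Q_\Sigma(G)+o_\p(v^2).
\]

\emph{Step 3: replacement.} Let each $\zeta_k$ be either $Z_k$ or $G_k$. By \eqref{momiid}, \eqref{mom3} and conditioning, we have for $k\ne l$
\begin{align*}
\|\ip{\zeta_k,\delta}\|_p&\le C\sqrt Kv,&\|\ip{\zeta_k,\zeta_l}\|_p&\le CKv,\\
\|\ip{\zeta_k,\Sigma\delta}\|_p&\le C\sqrt Kv^2,&\|\ip{\zeta_k,\Sigma\zeta_l}\|_p&\le CKv^2 .
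\end{align*}
The second line uses $|\ip{x,\Sigma y}|\le\|\Sigma^{1/2}x\|\|\Sigma^{1/2}y\|$. The vector $Q=(Q_I/v,Q_\Sigma/v^2)$ is affine in $\zeta_k$, with linear part
\[
\Pi_k=\frac2K\Big(\frac{\ip{\zeta_k,y}}v,\frac{\ip{\zeta_k,\Sigma y}}{v^2}\Big),\qquad y=\delta+\frac1K\sum_{l\ne k}\zeta_l .
\]
By \eqref{burk}, $\|\Pi_k\|_p\le CK^{-1/2}$. Given the other variables, the first two moments of $\Pi_k$ are the same for $\zeta_k=Z_k$ and for $\zeta_k=G_k$.

Let $\phi:\mathbb R^2\to\mathbb R$ be bounded with three bounded derivatives. Its second order Taylor remainder is at most $C\min(|\Pi_k|^2,|\Pi_k|^3)\le C|\Pi_k|^p$. Replacing $Z_k$ by $G_k$ one at a time gives
\[
|\E\phi(Q(Z))-\E\phi(Q(G))|\le CK^{1-p/2}\to0 .
\]

\emph{Step 4: the limits.} By Steps 2 and 3, the tight sequences
\[
v^{-1}(U-\|\delta\|^2,V,R)\quad\text{and}\quad v^{-1}\big(\|Y\|^2-\E\|Y\|^2,\,2\|\Sigma^{1/2}Y\|,\,\|\Sigma\|_\HS\big)
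\]
converge along the same subsequences to the same limits. The bound \eqref{G3} gives $\mathbb V>0$. Hence $\p(\mathbb U\ge z\mathbb V)\le\p(\mathbb U>z'\mathbb V)$ for $0<z'<z$. The latter is at most $1-\Phi(z')$ by \eqref{G1} and the portmanteau theorem. Letting $z'\uparrow z$ proves the first bound in \eqref{tails}. The second follows in the same way from \eqref{G2}.

If $\varrho=0$, then $\ip{\delta,\Sigma\delta}/v^2\to1$. In this case $\|Y\|^2-\E\|Y\|^2=2\ip{\delta,\bar G}+o_\p(v)$ and $\|\Sigma^{1/2}\bar G\|=o_\p(v)$, which gives the last claim.
\end{proof}

\subsection{Preliminary results for the time series}

For $i\ge0$ put
\[
\pi_{t,i}^{(\ell)}=\E[\eta_t^{(\ell)}\mid\xi_{t-i},\dots,\xi_t]-\E[\eta_t^{(\ell)}\mid\xi_{t-i+1},\dots,\xi_t],
\]
where the second term is $0$ for $i=0$. Then $\eta_t^{(\ell)}=\sum_i\pi_{t,i}^{(\ell)}$ in $L^2$. We omit the superscript when $\ell$ is the regime in force at time $t$. For $c\in\mathbb R^n$ and $I\subset\mathbb N_0$ let $T_I(c)=\sum_tc_t\sum_{i\in I}\pi_{t,i}$ and $\theta(I)=\sum_{i\in I}\theta_i$.

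\begin{lem}\label{lemM}{\it With $\check T$ an independent copy of $T$,
\begin{gather*}
\|\ip{T_I(c),\delta}\|_p\le C|c|\,\theta(I)\sqrt n\,r_n,\qquad\|\ip{T_I(c),\check T_{I'}(c')}\|_p\le C|c||c'|\,\theta(I)\theta(I')\,nr_n,\\
\|T_I(c)\|_2\le|c|\,B_{\min I}.
\end{gather*}}
\end{lem}

\begin{proof}
The variable $\pi_{t,i}^{(\ell)}$ is a conditional expectation of a copy of $e_i^{(\ell)}$, namely of the change in $\eta_t^{(\ell)}$ when $\xi_{t-i}$ is resampled. By Jensen's inequality it inherits (A1), (A2) and the $L^2$-bound of $e_i^{(\ell)}$.

For fixed $i$, the $\pi_{t,i}$ are reverse martingale differences with respect to $\sigma(\xi_u:u\ge t-i)$. Apply \eqref{burk} once for the first bound and orthogonality for the third. For the second, apply \eqref{burk} twice, each time with the filtration enlarged by the other copy. Then sum over $i$ and $i'$.
\end{proof}

Let $j_0=\lceil k_0/(Km)\rceil$ be the cell containing $k_0$. Then $j_0/J-\vartheta_0\to0$. Call a window \emph{clean} if $a<j_0\le b$. The windows $(a_0,J-a_0)$, $(j_0-2,j_0)$ and $(j_0-1,j_0+1)$ are clean.

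For any window, $W_k=\sum_tc_{k,t}X_t$ with $\sum_tc_{k,t}=0$. The vectors $c_1,\dots,c_K$ have disjoint supports, and $|c_k|^2\le CK/n$. Hence $W_k=\lambda_k\delta+Z_k$, where $Z_k=T_{\mathbb N_0}(c_k)$ and $\lambda_k\in[0,1]$. For clean windows $\lambda_k=1$. Put
\[
\tilde Z_k=T_{\{0,\dots,g\}}(c_k),\qquad Z_k^\circ=Z_k-\tilde Z_k,\qquad u=\frac{\|\delta\|^2}{K(K-1)}\sum_{k\ne l}\lambda_k\lambda_l .
\]
The first $g$ observations of each block were dropped. So for every window $\tilde Z_k$ depends only on the innovations in the $k$th blocks of the cells, and these variables are independent across $k$. Let $\tilde H_k,\tilde U,\tilde V,\tilde R$ be computed from $\lambda_k\delta+\tilde Z_k$.

\begin{lem}\label{lemR}{\it The following statements hold uniformly over windows.
\begin{enumerate}
\item[(a)] $\E|U-u|\le Cr_n$. For clean windows, $\E V\le Cr_n$ and
\[
\E\big(|U-\tilde U|+|V-\tilde V|+|R-\tilde R|\big)=o(r_n).
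\]
\item[(b)] For clean windows the $\tilde Z_k$ satisfy the assumptions of Proposition \ref{propiid}, with $v\asymp r_n$. If also $a/J-\vartheta_0\to0$ and $b/J-\vartheta_0\to0$, then
\[
4\ip{\delta,\Sigma\delta}=\tau^2/n+o(r_n^2),\qquad\|\Sigma\|_\HS=\|\Gamma\|_\HS/n+o(r_n).
\]
\end{enumerate}}
\end{lem}

\begin{proof}
(a) Let $\Xi(Z)=\|\sum_kZ_k\|+(\sum_k\|Z_k\|^2)^{1/2}$. By Lemma \ref{lemM}, $\Xi(Z)$ and $\Xi(\tilde Z)$ have $L^2$-norm at most $CKB_0/\sqrt n$, while $\|\Xi(Z^\circ)\|_2\le CKB_g/\sqrt n$. By (A3),
\[
\Omega:=K^{-2}\,\Xi(Z^\circ)\big(\Xi(Z)+\Xi(\tilde Z)\big)\quad\text{satisfies}\quad\E\Omega\le CB_0B_g/n=o(r_n).
\]
Now
\[
U-u=\frac2K\sum_k\bar\lambda_{-k}\ip{\delta,Z_k}+\frac{\|\sum_kZ_k\|^2-\sum_k\|Z_k\|^2}{K(K-1)} .
\]
Passing from $Z$ to $\tilde Z$ changes the first term by at most $C\Theta_gr_n$ in $L^2$, by Lemma \ref{lemM}. It changes the second by at most $C\Omega$. Thus $\E|U-\tilde U|=o(r_n)$ for all windows. Independence and Lemma \ref{lemM} give $\E\tilde U=u$ and $\operatorname{Var}\tilde U\le Cr_n^2$, and the first claim follows.

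For a clean window,
\begin{equation}\label{Hdiff}
H_k-\tilde H_k=\ip{\delta,Z_k^\circ+\bar Z^\circ_{-k}}+\ip{Z_k^\circ,\bar Z_{-k}}+\ip{\tilde Z_k,\bar Z^\circ_{-k}} .
\end{equation}
The statistic $V$ is a seminorm of $(H_k)_k$, and $|V-\tilde V|\le\frac2K|(H_k-\tilde H_k)_k|$. The first term in \eqref{Hdiff} has $L^2$-norm at most $C\sqrt K\Theta_gr_n$, so it contributes at most $C\Theta_gr_n$ to $\E|V-\tilde V|$. The other two contribute at most $C\E\Omega$, because $\|\bar Z_{-k}\|\le\Xi(Z)/(K-1)$, and likewise for $Z^\circ$.

Similarly $R$ is a Euclidean norm of the array $(\ip{D_i,D_{i'}})_{i\ne i'}$, and Cauchy--Schwarz gives $|R-\tilde R|\le C\Omega$. Finally $\|\tilde H_k-\|\delta\|^2\|_2\le C\sqrt Kr_n$ by Lemma \ref{lemM}, whence $\E\tilde V\le Cr_n$.

(b) By stationarity the $\tilde Z_k$ are identically distributed. Let $\Lambda^{(\ell)}_{ii'}=\E[\pi_{i,i}^{(\ell)}\otimes\pi_{i',i'}^{(\ell)}]$. Since $\pi_{t,i}^{(\ell)}$ and $\pi^{(\ell)}_{t',i'}$ are uncorrelated unless $t-i=t'-i'$, we have $\Gamma_\ell=\sum_{i,i'}\Lambda^{(\ell)}_{ii'}$ and
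\[
n\Sigma=\frac n{JK(m-g)}\Big(\frac Ja\,\tilde\Gamma_1+\frac J{J-b}\,\tilde\Gamma_2\Big),\qquad\tilde\Gamma_\ell=\sum_{i,i'\le g}\Big(1-\frac{|i-i'|}{m-g}\Big)_+\Lambda_{ii'}^{(\ell)} .
\]
The first factor tends to $1$. By (A1), $|\ip{\delta,\Lambda_{ii'}^{(\ell)}\delta}|\le\theta_i\theta_{i'}nr_n^2$. By (A2),
\[
\|\Lambda_{ii'}^{(\ell)}\|_\HS^2=\E\big[\ip{\pi^{(\ell)}_{i,i},\check\pi^{(\ell)}_{i,i}}\ip{\pi^{(\ell)}_{i',i'},\check\pi^{(\ell)}_{i',i'}}\big]\le(\theta_i\theta_{i'}nr_n)^2 .
\]
Dominated convergence gives $\ip{\delta,(\tilde\Gamma_\ell-\Gamma_\ell)\delta}=o(nr_n^2)$ and $\|\tilde\Gamma_\ell-\Gamma_\ell\|_\HS=o(nr_n)$.

The operators $\Gamma_\ell$ are positive semidefinite, and $J/a$ and $J/(J-b)$ lie in $[1,C]$. Comparison with \eqref{scale} gives $v\asymp r_n$ and the two expansions. Condition \eqref{momiid} now follows from Lemma \ref{lemM}.
\end{proof}

\begin{lem}\label{lemC}{\it If $\delta\ne0$, then $\p(\hat\jmath\notin\{j_0-1,j_0\})\le CJ^2r_n/\|\delta\|^2$. If this bound tends to $0$, then
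\[
(U_1,V_1,R_1)=(U,V,R)(j_0-1,j_0+1)+o_\p(r_n).
\]}
\end{lem}

\begin{proof}
Let $x_k\in[0,1]$ be the fraction of the observations in $Y_{j_0k}$ that come after the change. For the window $(j,j)$,
\[
\lambda_k=\frac{J-j_0+x_k}{J-j}\quad(j<j_0),\qquad\lambda_k=\frac{j_0-x_k}j\quad(j\ge j_0).
\]
Write $u_j$ for the corresponding value of $u$. Then $u_{j_0-1}$ and $u_{j_0}$ are at least $\|\delta\|^2/4$. Also $u_j\le(1-1/J)u_{j_0-1}$ for $j\le j_0-2$, and $u_j\le(1-1/J)u_{j_0}$ for $j>j_0$. So $\hat\jmath\notin\{j_0-1,j_0\}$ forces $\max_j|U(j,j)-u_j|\ge\|\delta\|^2/(8J)$. By Lemma \ref{lemR}(a) this maximum has mean at most $CJr_n$, and Markov's inequality gives the first claim.

For the second claim it suffices to compare the clean windows $(j_0-1,j_0+1)$ and $(j_0-2,j_0)$. Mark the latter by a prime. By Lemma \ref{lemR}(a) we may work with the tilde versions. Both $\tilde R$ and $\tilde R'$ equal $\|\Gamma\|_\HS/n+o_\p(r_n)$, by Proposition \ref{propiid} and Lemma \ref{lemR}(b).

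The entries of $c_k'-c_k$ are $O(1/(Jm))$ on two blocks, $O(1/(J^2m))$ on at most $J$ further blocks, and zero elsewhere. Hence $|c_k'-c_k|^2\le CK/(nJ)$. With $F_k=\tilde Z_k'-\tilde Z_k$, the pairs $(\tilde Z_k,F_k)$ are centered and independent across $k$, and
\[
\tilde U'-\tilde U=\frac2K\sum_k\ip{\delta,F_k}+\frac1{K(K-1)}\sum_{k\ne l}\ip{F_k,\tilde Z_l+\tilde Z_l'} .
\]
In the last sum, terms belonging to different unordered pairs are orthogonal. Lemma \ref{lemM} therefore gives $\|\tilde U'-\tilde U\|_2\le Cr_n/\sqrt J$.

The difference $\tilde H_k'-\tilde H_k$ has the form \eqref{Hdiff}, with $F$ in place of $Z^\circ$ and $\tilde Z'$ in place of $Z$. Now the two factors in each inner product are independent, so Lemma \ref{lemM} gives $\|\tilde H_k'-\tilde H_k\|_2\le C\sqrt{K/J}\,r_n$. Hence $\|\tilde V'-\tilde V\|_2\le Cr_n/\sqrt J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

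It suffices to show that every subsequence has a further subsequence along which the claims hold. Put $\rho=\|\delta\|^2/r_n$. We may assume that $\log(\rho\vee1)/\log J\to x\in[0,\infty]$.

By Lemma \ref{lemR}, the conclusions of Proposition \ref{propiid} hold for $(U_0,V_0,R_0)$, with $v\asymp r_n$. In particular $U_0/r_n=\rho+O_\p(1)$, and both $V_0/r_n$ and $r_n/V_0$ are $O_\p(1)$. It follows that
\[
\log(T\vee1)=\log(\rho\vee1)+O_\p(1).
\]
Since $J\to\infty$, the weights converge in probability to the constants $\bar w_1=\min\{1,(x-3)_+\}$ and $\bar w_0=1-\bar w_1$.

If $x<3$, then $w_1=0$ with probability tending to one, and only the index $i=0$ enters $L_n^\pm$. If $x\ge3$, then $\rho/J^2\to\infty$. By Lemmas \ref{lemC} and \ref{lemR}, the conclusions of Proposition \ref{propiid} then hold for $(U_1,V_1,R_1)$ as well. Below, $i$ runs over $\{0\}$ in the first case and over $\{0,1\}$ in the second. We pass to a subsequence along which each of the normalized triples converges.

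(i) Choose $\alpha_i\in(\alpha\bar w_i,1/2)$. With probability tending to one, $q_i\ge z_{1-\alpha_i}>0$ whenever $w_i>0$. By the portmanteau theorem and \eqref{tails},
\[
\limsup_n\p(L_n^->\|\delta\|^2)\le\sum_i\limsup_n\p\big(U_i-\|\delta\|^2\ge z_{1-\alpha_i}V_i\big)\le\sum_i\alpha_i .
\]
Now let $\alpha_i\downarrow\alpha\bar w_i$. The bound for $L_n^+$ follows in the same way from the second inequality in \eqref{tails}, since $zV_i+(2+z^2)R_i$ is nondecreasing in $z>0$.

(ii) All $q_i$ are positive. One of the weights is at least $1/2$, and the corresponding $q_i$ is at most $z_{1-\alpha/2}$. Hence, with probability tending to one,
\[
\min_i\{U_i-z_{1-\alpha/2}V_i\}\le L_n^-\le\max_iU_i .
\]
Both sides equal $\|\delta\|^2+O_\p(r_n)$. The argument for $L_n^+$ is the same.

(iii) Under \eqref{regular} we have $x\ge4$. So $q_1\to z_{1-\alpha}$ and $q_0\to\infty$ in probability. Since $r_n/V_0=O_\p(1)$, the index $i=1$ attains the maximum in $L_n^-$ and the minimum in $L_n^+$ with probability tending to one. For the window $(j_0-1,j_0+1)$, Lemma \ref{lemR}(b) gives $\varrho=0$ and $2v\sim\tau/\sqrt n$. By Proposition \ref{propiid},
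\[
\frac{\sqrt n}\tau\big(U_1-\|\delta\|^2,\,V_1,\,R_1\big)\convd(\zeta,1,0),\qquad\zeta\sim\mathcal N(0,1),
\]
and the claim follows.\qed

\subsection{Proof of Corollary \ref{cor}}

If $\tau>0$, then Assumption \ref{ass} holds by Remark \ref{remass}(a). Moreover $r_n\asymp n^{-1/2}$ and \eqref{regular} is satisfied, so Theorem \ref{thm2} gives the three limits.

Let $\tau=0$. Conditions (A1)--(A3) hold with $n^{-1/2}$ in place of $r_n$. The proofs of Lemma \ref{lemM}, Lemma \ref{lemR}(a) and the first claim of Lemma \ref{lemC} use only these conditions, and not the definition of $r_n$. Since $u\le\|\delta\|^2$ and $(\hat\jmath-1,\hat\jmath+1)$ takes at most $J$ values,
\[
L_n^-\le\max(U_0,U_1)\le\|\delta\|^2+O_\p(J/\sqrt n).
\]
This settles the case $\|\delta\|^2<\Delta$. If $\|\delta\|^2>\Delta$, then $\hat\jmath\in\{j_0-1,j_0\}$ with probability tending to one. Thus $U_i\to\|\delta\|^2$ and $V_i\to0$ in probability for $i=0,1$. The lower bound for $L_n^-$ in part (ii) of the preceding proof gives consistency.

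It remains to compare the powers. Let $\mathbb B$ be a standard Brownian motion. Theorem 3.1 of \citet{DQ} states that their process $\sqrt n(\|D_n(\lambda)\|^2-\lambda^2\|\delta\|^2)$, $\lambda\in[0,1]$, converges weakly to $\tau\lambda\mathbb B(\lambda)$. The limiting power of their test is therefore $\E\Phi(h-q\mathbb V_\nu)$, where
\[
\mathbb V_\nu^2=\int\lambda^2(\mathbb B(\lambda)-\lambda\mathbb B(1))^2\,d\nu(\lambda)
\]
is independent of $\mathbb B(1)$, and $q>0$ is determined by $\E\Phi(-q\mathbb V_\nu)=\alpha$. The map $y\mapsto\Phi(h+\Phi^{-1}(y))$ has derivative $\exp(-h\Phi^{-1}(y)-h^2/2)$, so it is strictly concave for $h>0$. As $\mathbb V_\nu$ is not constant, Jensen's inequality gives $\E\Phi(h-q\mathbb V_\nu)<\Phi(h-z_{1-\alpha})$.\qed

\subsection{Proof of Theorem \ref{thm3}}

Put $\Sigma=\Gamma/n=\Gamma_1/k_0+\Gamma_2/(n-k_0)$. Given a base point $(\mu,\delta)$ and $u\in\HH$, shift the first mean by $-\Gamma_1u/k_0$ and the second by $\Gamma_2u/(n-k_0)$. The jump becomes $\delta+\Sigma u$. By the Cameron--Martin formula, the likelihood ratio with respect to the base point is
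\[
\mathcal L_u=\exp\big(\ip{u,G}-\tfrac12\ip{u,\Sigma u}\big).
\]
Here $G$ is the centered difference of the two sample means, which is $\mathcal N(0,\Sigma)$ at the base point. In particular $\E\mathcal L_u\mathcal L_{u'}=\exp\ip{u,\Sigma u'}$.

(a) Let $(s_\nu,v_\nu)$ be the eigenpairs of $\Sigma$, with $s_1\ge s_2\ge\cdots$. Choose $d$ with $\sum_{\nu\le d}s_\nu^2\ge\|\Sigma\|_\HS^2/2$. Take the base point $(0,\sqrt\Delta\,v_1)$, which satisfies $H_0$, and
\[
u=\sqrt{c/s_1}\,v_1+\sqrt{c/\|\Sigma\|_\HS}\sum_{\nu=2}^d\pm v_\nu
\]
with independent uniform signs. For every choice of signs, the squared norm of the new jump exceeds $\Delta$ by
\[
2\sqrt{c\Delta s_1}+cs_1+\frac c{\|\Sigma\|_\HS}\sum_{\nu=2}^ds_\nu^2\ \ge\ \frac c2\,r_n^* .
\]
The average $\bar{\mathcal L}$ of $\mathcal L_u$ over the signs satisfies
\[
\E\bar{\mathcal L}^2=e^c\prod_{\nu=2}^d\cosh\big(cs_\nu/\|\Sigma\|_\HS\big)\le e^{c+c^2/2}\le e^{2c}.
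\]
The average power is therefore at most $\alpha_n+\frac12\E|\bar{\mathcal L}-1|\le\alpha_n+\frac12(e^{2c}-1)^{1/2}$. At least one choice of signs obeys this bound.

(b) Take $(\mu,\delta)$ as base point, fix $h'>h$, and let $u=-2h'\sqrt n\,\delta/\tau$. Then $\ip{u,\Sigma u}=h'^2$. Since $\|\Sigma\|_\op=o(\tau/\sqrt n)$, we have for large $n$
\[
\|\delta+\Sigma u\|^2\le\|\delta\|^2-h'\tau/\sqrt n+h'^2\|\Sigma\|_\op\le\Delta .
\]
So the shifted point satisfies $H_0$. By the Neyman--Pearson lemma, the power at the base point is at most $\Phi(h'+\Phi^{-1}(\alpha_n))$. Let $n\to\infty$ and then $h'\downarrow h$.\qed

\end{document}
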